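\documentclass{amsart}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fct}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{qst}[thm]{Question}

\newcommand{\bG}{\mathbf{G}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bN}{\mathbf{N}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\tS}{\mathrm{S}}
\DeclareMathOperator{\tp}{tp}
\DeclareMathOperator{\dcl}{dcl}
\DeclareMathOperator{\Aut}{Aut}

\begin{document}

\title{Reconstruction of theories from bisections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{bi-interpretation, groupoid, bisection, Skolem sort, reconstruction}
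\subjclass[2020]{03C15, 03C66, 22A22}

\begin{abstract}
  We give a short proof of Ben Yaacov's theorem that a theory with a universal Skolem sort, for instance any complete classical theory, is classified up to bi-interpretation by its groupoid and can be reconstructed from it.
  A single selection principle yields both directions.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

A countable $\aleph_0$-categorical structure is determined up to bi-interpretation by its topological automorphism group.
This theorem of Coquand (see \cite{AZ}) was carried over to continuous logic by Ben Yaacov and Kaïchouh \cite{BK}.
Ben Yaacov \cite{B1} then removed the categoricity hypothesis, trading the group for a groupoid.
His result concerns a complete theory $T$, in a countable language, that has a \emph{universal Skolem sort} $D$, and the space $\bG(T)$ of types of interdefinable pairs in $D$.
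It says the following.
\begin{itemize}
\item The space $\bG(T)$ is an open Polish groupoid over the Cantor set.
\item Two such theories are bi-interpretable if and only if their topological groupoids are isomorphic.
  Moreover, the theory $T^D$ of the sort $D$, which is bi-interpretable with $T$, can be built explicitly from $\bG(T)$.
\item This applies to all classical theories, for which one also recovers $T^{\mathrm{eq}}$, and to all $\aleph_0$-categorical continuous theories, for which $\bG(T) \cong 2^\bN \times \Aut(M) \times 2^\bN$.
\end{itemize}
We prove all of these statements, assuming only general facts of continuous logic.

The proof in \cite{B1} has two independent halves.
The first shows that $D$ is unique: it builds ``combined'' Skolem maps, obtains ``strong'' ones as limits of these, and feeds the strong ones into a second limiting process.
The second half recovers the $k$-ary formulas through an extension theorem for functions on quotients of fibred powers of $\bG(T)$.
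Classical theories are treated by a separate, parallel argument.
In the sequel \cite{B2}, only the binary formulas are recovered from the groupoid, and these are shown to suffice by embedding every sort in the limit of a chain of quotient sorts.

\medskip

Here both halves come from one statement, Theorem~\ref{thm:Selection}: \emph{an open relation between two universal Skolem sorts that projects onto both contains the graph of a definable bijection}.
For the trivial relation, this is the uniqueness of $D$.
For relations on $D \times D$, it provides definable permutations $\gamma_i$ of $D$ such that every $k$-tuple is close to one of the form $(\gamma_0 z,\ldots,\gamma_{k-1} z)$.
A formula in $k$ variables is thereby reduced to formulas in the single variable $z$.
Now unary formulas and definable permutations can be read directly off the groupoid: the former are the continuous functions on its base, and the latter are its compact bisections.
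We therefore need no strong Skolem maps, no extension theorem on fibred powers and no limit sorts.
The description of $k$-ary formulas given in \cite{B1}, and with it the classical theorem, become corollaries.

Section~\ref{sec:Sorts} fixes conventions, and Section~\ref{sec:Skolem} proves the selection principle.
The groupoid is introduced in Section~\ref{sec:Groupoid}, and the main result, Theorem~\ref{thm:Main}, is proved in Section~\ref{sec:Reconstruction}.
Section~\ref{sec:Examples} specialises it to classical and to $\aleph_0$-categorical theories, and Section~\ref{sec:Questions} raises two questions.

\medskip

Several ingredients are borrowed.
Universal Skolem sorts, the groupoid, the completion of a fibre under a norm, and the two constructions of Section~\ref{sec:Examples} all come from \cite{B1}.
The proof of the selection principle joins two devices that occur separately there: the back-and-forth on ``approximate bijections'' of the classical case, and the blending of a Skolem map with a universal one that produces combined Skolem maps.
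Lemma~\ref{lem:Unary} uses the familiar Lipschitz regularisation by inf-convolution.
In the theory of étale groupoids, the group of compact bisections is known as the topological full group and is a well-established invariant; see Matui \cite{Matui}.
What we add is the selection principle itself and the reduction to one variable by means of bisections.

The sequel \cite{B2} also treats continuous theories without a universal Skolem sort, using a different groupoid, and we do not reprove that result.
For other extensions of Coquand's theorem, see Ben Yaacov and Tsankov \cite{BT2} and, in categorical logic, Awodey and Forssell \cite{AF} and Wrigley \cite{Wrigley}.

\section{Sorts and open relations}
\label{sec:Sorts}

Throughout, $T$ is a complete theory in a countable, possibly many-sorted, continuous language.
A classical theory is regarded as a continuous one with the $0/1$ distance.
We refer to \cite{BBHU,BU} for continuous logic and to \cite[Section~1]{B2} for the conventions that follow.

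A \emph{sort} is a non-empty definable subset of a quotient, by a definable pseudo-distance, of a finite or countable product of basic sorts.
Up to definable bijections, sorts are closed under these three operations.
We exclude the degenerate case where all basic sorts are singletons, so $2 = \{0,1\}$ and $2^\bN$ are sorts.
Each sort has a definable distance $d$, unique up to uniform equivalence, and finite products carry the maximum distance.
Formulas have no parameters and are closed under uniform limits.
Thus the formulas on a sort $D$ are exactly the continuous real functions on the compact metrisable type space $\tS_D$, and they are uniformly continuous on $D$.
Two theories are \emph{bi-interpretable} if they have a common expansion that is obtained from either one by naming sorts and formulas of that theory.
They then have the same sorts, with the same formulas.

We identify a sort $D$ with its set of points in a monster model, and write $D(M)$ for its points in a model $M$.
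Density of subsets of a sort always refers to the distance.
A set is \emph{$\varepsilon$-dense} if every point is at distance less than $\varepsilon$ from one of its members.

\begin{dfn}
  A relation $R \subseteq D \times E$ between two sorts is \emph{open} (\emph{closed}) if it is the set of realisations of an open (closed) set of types.
  It is \emph{total} if it projects onto $D$, and \emph{full} if it projects onto both $D$ and $E$.
\end{dfn}

The open relations are those of the form $\{\varphi > 0\}$, for a formula $\varphi$.
If such a relation is total, then the formula $\sup_y \varphi(x,y)$ is everywhere positive, hence bounded away from zero by compactness.
We use the following standard facts without further mention.

\begin{fct}
  Let $D$ and $E$ be sorts.
  \begin{enumerate}
  \item A map $D \to E$ is definable if and only if its graph is a closed relation.
    Definable maps are uniformly continuous, can be substituted in formulas, and are closed under uniform limits.
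  \item A definable surjection $\pi\colon D \to E$ identifies $E$ with the quotient of $D$ by the pseudo-distance $d(\pi x,\pi x')$.
  \item We have $b \in \dcl(a)$, i.e., $b$ is the only realisation of $\tp(b/a)$, if and only if $d(y,b) = \psi(a,y)$ for some formula $\psi$.
    The set $\dcl(a)$ is closed under metric limits.
  \end{enumerate}
\end{fct}

\section{Selection in universal Skolem sorts}
\label{sec:Skolem}

\begin{dfn}
  \label{dfn:Skolem}
  Let $D$ and $E$ be sorts.
  \begin{enumerate}
  \item $D$ is \emph{Skolem for $E$} if every total open relation $R \subseteq D \times E$ contains the graph of a definable map $D \to E$.
  \item $D$ is \emph{universal for $E$} if, for every $\varepsilon > 0$, some definable map $D \to E$ has a graph that is $\varepsilon$-dense in $D \times E$.
  \end{enumerate}
  If both hold for every $E$, then $D$ is a \emph{universal Skolem sort}.
\end{dfn}

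This is a rewording of the definition in \cite[Section~4]{B1}.
Universality says that each $\varepsilon$-ball has $\varepsilon$-dense image.
The Skolem property is stated there as the existence, for all $\varphi$ and $\varepsilon > 0$, of a definable $\sigma$ with $\varphi(x,\sigma x) \leq \inf_y \varphi(x,y) + \varepsilon$.
To deduce that form from ours, use the relation $\varphi(x,y) < \inf_z \varphi(x,z) + \varepsilon$.
Conversely, given a total relation $\{\varphi > 0\}$, apply that form to $-\varphi$ with $\varepsilon$ small.

\begin{thm}
  \label{thm:Selection}
  Let $D$ be a universal Skolem sort and let $R \subseteq D \times E$ be a full open relation.
  Then $R$ contains the graph of a definable surjection $D \to E$.
  If $E$ is also a universal Skolem sort, then $R$ contains the graph of a definable bijection.
\end{thm}
\begin{proof}
  Given $\varepsilon > 0$, we first find a full open $R'$ and a closed $F$ such that $R' \subseteq F \subseteq R$ and every fibre $\{y : R'(x,y)\}$ has diameter at most $4\varepsilon$.

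  Write $R = \{\varphi > 0\}$.
  After multiplying $\varphi$ by a constant, we may assume that $\{\varphi > 3\}$ is full.
  Choose $0 < \delta < \varepsilon$ such that $\varphi$ varies by less than $1$ between points at distance less than $\delta$, and a definable $\tau\colon D \to E$ with $\delta$-dense graph.
  The open relation
  \begin{gather*}
    \varphi(x,y) > 1 \quad \text{and} \quad \bigl[ \, \varphi(x,\tau x) < 2 \ \text{ or } \ d(y,\tau x) < \varepsilon \, \bigr]
  \end{gather*}
  is total: take $y = \tau x$ if $\varphi(x,\tau x) \geq 2$, and otherwise any $y$ with $\varphi(x,y) > 1$.
  It therefore contains the graph of a definable map $\sigma$.
  Put
  \begin{gather*}
    R' = \bigl\{ (x,y) : \varphi(x,y) > 1 \text{ and } d(y,\sigma x) < 2\varepsilon \bigr\},
    \qquad
    F = \{\varphi \geq 1\}.
  \end{gather*}
  The relation $R'$ contains the graph of $\sigma$, so it remains only to see that it projects onto $E$.
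  Given $b \in E$, choose $a$ with $\varphi(a,b) > 3$, and then $a'$ such that $(a',\tau a')$ is at distance less than $\delta$ from $(a,b)$.
  Both $\varphi(a',b)$ and $\varphi(a',\tau a')$ exceed $2$.
  Hence $d(\sigma a',\tau a') < \varepsilon$, so $d(b,\sigma a') < 2\varepsilon$ and $(a',b) \in R'$.

  Repeating this step with $\varepsilon \to 0$, we get
  $R \supseteq F_0 \supseteq R_1 \supseteq F_1 \supseteq R_2 \supseteq \cdots$.
  The intersection is closed, it is full by saturation, and its fibres over $D$ are singletons.
  It is thus the graph of a definable surjection.
  If $E$ is also universal Skolem, exchange the roles of $D$ and $E$ at every other step.
  The fibres over $E$ are then singletons as well.
\end{proof}

From here to the end of Section~\ref{sec:Reconstruction}, $D$ is a universal Skolem sort.
We regard it as a structure by naming all formulas on its finite powers, and denote its theory by $T^D$.

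\begin{cor}
  \label{cor:Unique}
  Every sort is the image of $D$ under a definable map, and every universal Skolem sort is in definable bijection with $D$.
  The theories $T$ and $T^D$ are bi-interpretable.
\end{cor}
\begin{proof}
  For the first sentence, take $R = D \times E$.
  In particular, the basic sorts are quotients of $D$, and formulas on them pull back to formulas on powers of $D$.
  So the expansion of $T$ by the sort $D$ is also obtained from $T^D$ by naming sorts and formulas.
\end{proof}

Let $\Gamma$ be the group of definable bijections $D \to D$.
For $\gamma \in \Gamma^k$ and $z \in D$, write $\gamma z = (\gamma_0 z,\ldots,\gamma_{k-1} z) \in D^k$.
For $a \in D$, put
\begin{gather*}
  N_a = D \cap \dcl(a),
  \qquad
  C_a = \bigl\{ b \in D : \dcl(b) = \dcl(a) \bigr\}.
\end{gather*}
Then $C_a$ is $\Gamma$-invariant, and $\Gamma a \subseteq C_a \subseteq N_a$.

\begin{cor}
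  \label{cor:Gamma}
  Let $a \in D$.
  \begin{enumerate}
  \item\label{item:Tuples}
    For all $k \geq 1$ and $\varepsilon > 0$, there is $\gamma \in \Gamma^k$ such that $\gamma D$ is $\varepsilon$-dense in $D^k$.
  \item\label{item:Witness}
    If $\varphi$ is a formula on $D^2$ and $\sup_y \varphi(a,y) > 0$, then $\varphi(a,\gamma a) > 0$ for some $\gamma \in \Gamma$.
  \item\label{item:Model}
    The set $N_a$ is the metric closure of $\Gamma a$, and is an elementary substructure of $D$.
  \end{enumerate}
\end{cor}
\begin{proof}
  For (\ref{item:Tuples}), let $\pi\colon D \to D^k$ be a definable surjection.
  Each relation $d(\pi_i x,y) < \varepsilon$ is open and full, so it contains the graph of some $\gamma_i \in \Gamma$.

  For (\ref{item:Witness}), note that $D$ realises more than one type, since it maps definably onto $2$.
  The open relation ``$\varphi(x,y) > 0$ or $\tp(x) \neq \tp(a)$'' is therefore full, and contains the graph of some $\gamma \in \Gamma$.

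  For (\ref{item:Model}), let $b \in N_a$, say $d(y,b) = \psi(a,y)$.
  Applying (\ref{item:Witness}) to $\varepsilon - \psi$ gives $d(\gamma a,b) < \varepsilon$, which proves the first assertion.
  A formula with parameters in $\Gamma a$ is a formula with parameter $a$, so (\ref{item:Witness}) also shows that $\Gamma a$, and hence its closure, passes the Tarski--Vaught test.
\end{proof}

In particular, $C_a$ is dense in an elementary substructure of $D$.
Thus \emph{quantifiers over $D$, with parameters in $C_a$, may be evaluated in $C_a$, and a closed condition that holds throughout $C_a^k$ holds throughout $D^k$}.

\section{The groupoid associated to a universal Skolem sort}
\label{sec:Groupoid}

A \emph{groupoid} $\bG$ is the set of arrows of a small category in which all arrows are invertible.
Its \emph{base} $\bB \subseteq \bG$ is the set of identity arrows.
The source and target of $g$ are $s_g = g^{-1}g$ and $t_g = gg^{-1}$, and $gh$ is defined when $s_g = t_h$.
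For $e \in \bB$ we write $e\bG = \{g : t_g = e\}$.
A \emph{topological groupoid} carries a Hausdorff topology making product and inverse continuous.
It is \emph{open} if $t\colon \bG \to \bB$, or equivalently $s$, is an open map.

\begin{dfn}
  Let $\bG = \bG(T)$ be the subspace $\{\tp(a,b) : a \in D,\ b \in C_a\}$ of $\tS_{D^2}$, with the operations
  \begin{gather*}
    \tp(a,b) \tp(b,c) = \tp(a,c),
    \qquad
    \tp(a,b)^{-1} = \tp(b,a).
  \end{gather*}
  We identify $\tp(a,a)$ with $\tp(a)$.
  Then the base is $\bB = \tS_D$, and $\tp(a,b)$ has target $\tp(a)$ and source $\tp(b)$.
\end{dfn}

If $e = \tp(a)$, then each member of $e\bG$ is $\tp(a,b)$ for exactly one $b$.
Hence the product is well defined, and
\begin{gather}
  \label{eq:Fibre}
  C_a \to e\bG, \qquad b \mapsto \tp(a,b)
\end{gather}
is a bijection.
Let $\bG^{k/t} \subseteq \bG^k$ consist of the $k$-tuples with a common target.

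\begin{lem}
  \label{lem:Theta}
  The map $\theta\colon \bG^{k/t} \to \tS_{D^k}$ that sends $\bigl(\tp(a,b_i) : i < k\bigr)$ to $\tp(b_i : i < k)$ is well defined and continuous.
\end{lem}
\begin{proof}
  The map $\tp(a,b_0,\ldots,b_{k-1}) \mapsto \bigl(\tp(a,b_i) : i < k\bigr)$ from $\tS_{D^{k+1}}$ to $(\tS_{D^2})^k$ is continuous, and therefore closed.
  Each point of $\bG^{k/t}$ has exactly one preimage, which consequently depends continuously on that point.
\end{proof}

\begin{prp}
  \label{prp:Groupoid}
  The groupoid $\bG(T)$ is an open Polish topological groupoid.
  Its base is a Cantor set, in which every orbit is dense.
  Up to isomorphism, it is independent of $D$ and depends only on the bi-interpretation class of $T$.
\end{prp}
\begin{proof}
  Inversion is clearly continuous, and so is $g^{-1}h = \theta(g,h)$.
  By Corollary~\ref{cor:Gamma}(\ref{item:Model}), $b \in \dcl(a)$ is equivalent to $\inf_{\gamma \in \Gamma} d(\gamma a,b) = 0$, which is a $G_\delta$ condition on $\tp(a,b)$.
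  So $\bG$ is Polish.
  By Corollary~\ref{cor:Gamma}(\ref{item:Witness}), $t$ maps $\bG \cap \{\varphi > 0\}$ onto $\{\sup_y \varphi > 0\}$, so $\bG$ is open.
  The case where $\varphi$ depends on $y$ alone shows that orbits are dense.

  Let $p_0 \neq p_1$ in $\bB$.
  The relation $\{(x,i) : \tp(x) \neq p_i\} \subseteq D \times 2$ is open and total, and a definable map contained in it separates $p_0$ from $p_1$ by a clopen set.
  If a type were isolated, then its characteristic function would be a formula, so its realisations would include a ball.
  Every definable map $D \to 2$ would be constant on this ball, contrary to universality.
  Thus $\bB$ is a Cantor set.

  Finally, universal Skolem sorts of two bi-interpretable theories are universal Skolem sorts of their common expansion.
  Corollary~\ref{cor:Unique} gives a definable bijection between them, which induces an isomorphism of topological groupoids.
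\end{proof}

\section{Reconstructing a theory from bisections}
\label{sec:Reconstruction}

The unary formulas on $D$ are the continuous functions on $\bB$.
The group $\Gamma$ is almost as easy to find in $\bG$.

\begin{dfn}
  A \emph{bisection} of $\bG$ is a subset $K$ that is mapped bijectively onto $\bB$ by each of $s$ and $t$.
  For $g \in \bG$ we write $gK = gh$, where $h$ is the member of $K$ with $t_h = s_g$.
\end{dfn}

\begin{lem}
  \label{lem:Bisection}
  The compact bisections of $\bG$ are exactly the sets $K_\gamma = \{\tp(c,\gamma c) : c \in D\}$ for $\gamma \in \Gamma$.
  Moreover, $\tp(a,b) K_\gamma = \tp(a,\gamma b)$.
\end{lem}
\begin{proof}
  A compact bisection $K$ is closed in $\tS_{D^2}$, so it defines a closed relation.
  Given $c \in D$, exactly one member of $K$ has target $\tp(c)$, and it is $\tp(c,c')$ for exactly one $c'$.
  The same holds on the other side.
  The relation is thus the graph of a bijection, which is definable because its graph is closed.
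  The remaining assertions are immediate.
\end{proof}

The next lemma reduces everything else to these two kinds of data.
In it, $d$ may be any definable distance on $D$.

\begin{lem}
  \label{lem:Unary}
  Let $a \in D$ and let $P\colon C_a^k \to \bR$ be uniformly continuous.
  Assume that for every $\gamma \in \Gamma^k$ there is a unary formula $u_\gamma$ such that $P(\gamma z) = u_\gamma(z)$ for all $z \in C_a$.
  Then $P$ is the restriction of a formula $\varphi$ on $D^k$, which is a uniform limit of formulas of the form
  \begin{gather}
    \label{eq:Unary}
    \inf_z \, \bigl[ u_\gamma(z) + L \, d(x,\gamma z) \bigr],
    \qquad \gamma \in \Gamma^k, \ L > 0.
  \end{gather}
  The formula $\varphi$ is determined by the family $(u_\gamma)$, regardless of $a$.
\end{lem}
\begin{proof}
  Quantifiers may be evaluated in $C_a$, so by Corollary~\ref{cor:Gamma}(\ref{item:Tuples}), for every $\delta > 0$ some $\gamma C_a$ is $\delta$-dense in $C_a^k$.
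  As $P$ is bounded on each $\gamma C_a$ and uniformly continuous, it is bounded.
  Given $\varepsilon > 0$, there is therefore $L > 0$ such that $|P(x) - P(y)| \leq \varepsilon + L\,d(x,y)$ on $C_a^k$.
  Choose $\gamma$ as above for $\delta = \varepsilon/L$.
  For $x \in C_a^k$ and $z \in C_a$ we have
  \begin{gather*}
    P(x) - \varepsilon \ \leq \ u_\gamma(z) + L\,d(x,\gamma z) \ \leq \ P(x) + \varepsilon + 2L\,d(x,\gamma z).
  \end{gather*}
  Hence the formula \eqref{eq:Unary} is within $3\varepsilon$ of $P$ on $C_a^k$.
  As $\varepsilon \to 0$, these formulas are uniformly Cauchy on $C_a^k$, and so on $D^k$.
  Let $\varphi$ be their limit.
  The identities $\varphi(\gamma z) = u_\gamma(z)$ pass from $C_a$ to $D$, and they determine $\varphi$ since $\bigcup_\gamma \gamma D$ is dense in $D^k$.
\end{proof}

\begin{dfn}
  A \emph{compatible norm} on $\bG$ is a continuous function $\rho\colon \bG \to [0,\infty)$ with zero set $\bB$, such that $\rho(g^{-1}) = \rho(g)$, $\rho(gh) \leq \rho(g) + \rho(h)$, and every neighbourhood of $\bB$ contains $\{\rho < r\}$ for some $r > 0$.
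\end{dfn}

Every definable distance $d$ on $D$ restricts to a compatible norm.
Indeed, if $U \supseteq \bB$ is open in $\tS_{D^2}$, then $d$ is bounded away from zero on the compact complement of $U$.
Any two compatible norms $\rho$ and $\rho'$ are uniformly equivalent, since each $\{\rho < \varepsilon\}$ contains some $\{\rho' < \delta\}$ and conversely.

\begin{dfn}
  \label{dfn:Reconstruction}
  Fix a compatible norm $\rho$ and a point $e \in \bB$.
  The structure $M_{\rho,e}$ is the completion of $e\bG$ for the distance $\rho(g^{-1}h)$, equipped with the continuous extensions of
  \begin{itemize}
  \item the unary predicates $g \mapsto u(s_g)$, for continuous $u\colon \bB \to \bR$, and
  \item the unary functions $g \mapsto gK$, for compact bisections $K$.
  \end{itemize}
\end{dfn}

This refers to nothing but the topological groupoid.
That the distance is bounded and the symbols are uniformly continuous will be seen in the proof below.

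\begin{thm}
  \label{thm:Main}
  Let $T$ be a complete theory with a universal Skolem sort $D$.
  The compatible norms on $\bG(T)$ are the restrictions of the definable distances on $D$.
  For any such norm $\rho$, the theory of $M_{\rho,e}$ does not depend on $e$, and up to a change of language it is $T^D$, with the corresponding distance.

  Consequently, two complete theories with universal Skolem sorts are bi-interpretable if and only if their groupoids are isomorphic as topological groupoids.
\end{thm}
\begin{proof}
  Let $e = \tp(a)$.
  The function $P(b,c) = \rho\bigl(\tp(b,c)\bigr)$ is a distance on $C_a$.
  It is uniformly equivalent to $d$, and so uniformly continuous.
  For $\gamma \in \Gamma^2$, the expression $u_\gamma(z) = \rho\bigl(\tp(\gamma_0 z,\gamma_1 z)\bigr)$ is a continuous function of $\tp(z) \in \bB$, that is, a formula.
  By Lemma~\ref{lem:Unary}, $P$ is the restriction of a formula $d_\rho$.
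  This formula does not depend on $a$, so it agrees with $\rho$ on all of $\bG$.
  The pseudo-distance axioms and the uniform equivalence with $d$ are expressed by closed conditions, which pass from $C_a$ to $D$.
  So $d_\rho$ is a definable distance, and we may assume from now on that $d = d_\rho$.

  Since $\tp(a,b)^{-1}\tp(a,c) = \tp(b,c)$, the bijection \eqref{eq:Fibre} is now isometric, and it extends to an isometry of $N_a$ with $M_{\rho,e}$.
  Under it, the predicates of $M_{\rho,e}$ become the unary formulas and, by Lemma~\ref{lem:Bisection}, its functions become the members of $\Gamma$.
  Thus $M_{\rho,e}$ is isomorphic to an elementary substructure of the reduct of $D$ to $d$, the unary formulas and $\Gamma$.
  This reduct loses nothing: by Lemma~\ref{lem:Unary} with $u_\gamma(z) = \varphi(\gamma z)$, every formula $\varphi$ on $D^k$ is a uniform limit of formulas \eqref{eq:Unary}, and these belong to its language.
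  This proves the first part.

  An isomorphism $\bG(T) \cong \bG(T')$ carries $M_{\rho,e}$ to a structure of the same kind for $T'$.
  So $T^D$ and $(T')^{D'}$ agree up to a change of language, and $T$ and $T'$ are bi-interpretable by Corollary~\ref{cor:Unique}.
  The converse is part of Proposition~\ref{prp:Groupoid}.
\end{proof}

If a countable language is wanted, keep a countable uniformly dense set of symbols of each kind.
These exist because spaces of formulas are separable and $\gamma \mapsto d(\gamma x,y)$ is an isometry for the uniform distances.

The language used in \cite{B1} has predicates of all arities.
It is recovered as follows.

\begin{cor}
  \label{cor:Formulas}
  The map $\varphi \mapsto \varphi \circ \theta$ is a bijection between formulas on $D^k$ and continuous functions $\xi\colon \bG^{k/t} \to \bR$ such that
  \begin{enumerate}
  \item $\xi(fg_0,\ldots,fg_{k-1}) = \xi(g_0,\ldots,g_{k-1})$ whenever the products are defined, and
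  \item for every $\varepsilon > 0$ there is a neighbourhood $U$ of $\bB$ such that $|\xi(g) - \xi(h)| < \varepsilon$ whenever $h_i \in g_i U$ for all $i < k$.
  \end{enumerate}
\end{cor}
\begin{proof}
  The function $\varphi \circ \theta$ has these properties by Lemma~\ref{lem:Theta} and the uniform continuity of $\varphi$.
  Conversely, given $\xi$ and $a \in D$, let $P(b) = \xi\bigl(\tp(a,b_i) : i < k\bigr)$ on $C_a^k$.
  By the second condition $P$ is uniformly continuous.
  By the first, $P(\gamma z) = \xi\bigl(\tp(z,\gamma_i z) : i < k\bigr)$, a formula in $z$ that does not depend on $a$.
  Lemma~\ref{lem:Unary} gives a unique formula that agrees with $P$ for every $a$.
\end{proof}

\section{Classical and \texorpdfstring{$\aleph_0$}{aleph-0}-categorical theories}
\label{sec:Examples}

It remains to check that the two constructions of \cite{B1} give universal Skolem sorts, and to see what Theorem~\ref{thm:Main} says about them.

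\begin{lem}
  \label{lem:Products}
  A sort $D$ that is universal and Skolem for every finite or countable product of basic sorts is a universal Skolem sort.
\end{lem}
\begin{proof}
  Both properties pass to quotients, by composing with the quotient map.
  Assume that they hold for $E'$, and let $E \subseteq E'$ be a non-empty definable subset.

  Let $\{\varphi > 0\} \subseteq D \times E$ be total.
  We may assume that $\varphi$ is a formula on $D \times E'$ and that $\sup_{y \in E} \varphi > 1$.
  Choose $\delta > 0$ such that $\varphi$ varies by less than $1$ between points at distance at most $2\delta$.
  Choose definable maps $\sigma_n\colon D \to E'$ in succession, with
  \begin{gather*}
    \varphi(x,\sigma_0 x) > 1,
    \qquad
    d(\sigma_n x,E) < 2^{-n}\delta,
    \qquad
    d(\sigma_{n+1} x,\sigma_n x) < 2^{-n}\delta.
  \end{gather*}
  At each step the requirements form an open relation, which is total with witnesses in $E$.
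  The limit $\sigma$ takes its values in $E$ and is within $2\delta$ of $\sigma_0$, so $\varphi(x,\sigma x) > 0$.
  Thus $D$ is Skolem for $E$.

  If $\tau\colon D \to E'$ has $\varepsilon$-dense graph, we may now choose a definable $\sigma\colon D \to E$ with $d(\sigma x,\tau x) < d(\tau x,E) + \varepsilon$.
  Its graph is $3\varepsilon$-dense in $D \times E$.
\end{proof}

Let $T$ be classical.
Fix variables $x_n$ in basic sorts $S_n$, and a sequence $\Phi$ of classical formulas $\varphi_n(x_{<n},y)$ with $y$ in $S_n$.
We require that every classical formula $\varphi(x_{<m},y)$, with $y$ in any basic sort, occur as $\varphi_n$ for some $n \geq m$, up to dummy variables.
It then occurs for arbitrarily large $n$.
Let $D_\Phi \subseteq \prod S_n$ be defined by the conditions
\begin{gather*}
  \exists y \, \varphi_n(x_{<n},y) \ \rightarrow \ \varphi_n(x_{<n},x_n), \qquad n \in \bN,
\end{gather*}
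and let $D_{\Phi,n}$ be the set of $n$-tuples that satisfy the first $n$ of them.
Every member of $D_{\Phi,n}$ extends to a member of $D_\Phi$.
One can therefore quantify over $D_\Phi$, so it is a sort.

\begin{prp}
  \label{prp:Classical}
  If $T$ is classical, then $D_\Phi$ is a universal Skolem sort.
\end{prp}
\begin{proof}
  By Lemma~\ref{lem:Products}, it is enough to consider a product $E = \prod E_i$ of basic sorts.
  All our maps $D_\Phi \to E$ have the form $x \mapsto (x_{n_i})_i$, where $S_{n_i} = E_i$.

  By compactness, a total open relation contains a total relation defined by a classical formula $\psi(x_{<m},y_{<k})$.
  For $i < k$, choose $n_i$ in succession so that $\varphi_{n_i}$ is
  \begin{gather*}
    \exists y_{i+1} \ldots y_{k-1} \ \psi(x_{<m},x_{n_0},\ldots,x_{n_{i-1}},y,y_{i+1},\ldots,y_{k-1}),
  \end{gather*}
  and choose the other $n_i$ arbitrarily.
  The graph of the resulting map satisfies $\psi$.

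  For universality, choose $m \leq n_0 < n_1 < \cdots$ so that each $\varphi_{n_i}$ is $y = y$.
  For every $a \in D_\Phi$, the resulting map sends $\{x \in D_\Phi : x_{<m} = a_{<m}\}$ onto $E$.
  These sets have uniformly small diameter when $m$ is large.
\end{proof}

By the Tarski--Vaught test, each $a \in D_\Phi$ enumerates a model $M$.
Then $N_a = D_\Phi(M)$, and $C_a$ consists of the members of $D_\Phi$ that enumerate $M$.
So $\bG(T)$ is the groupoid called $\bG_\Phi(T)$ in \cite[Section~2]{B1}.

The classical reconstruction of \cite[Section~3]{B1} is the following many-sorted structure $M_e$, for $e \in \bB$.
Let $\cH$ be the set of clopen sub-groupoids of $\bG$ that contain $\bB$.
There is a sort $e\bG/\bH = \{g\bH : g \in e\bG\}$ for each $\bH \in \cH$.
For $\bH_0,\ldots,\bH_{k-1} \in \cH$, there is a relation $\bigl\{(g_i\bH_i)_{i<k} : g \in X \cap (e\bG)^k\bigr\}$ for each clopen $X \subseteq \bG^{k/t}$ that is invariant under the diagonal action of $\bG$ on the left and under $\prod \bH_i$ on the right.

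\begin{thm}
  \label{thm:Classical}
  Let $T$ be classical, let $a \in D_\Phi$ enumerate $M$, and let $e = \tp(a)$.
  Up to a change of language that does not depend on $e$, the structure $M_e$ consists of all classical imaginary sorts of $M$, with all definable relations on them.

  In particular, two complete classical theories are bi-interpretable in the classical sense if and only if their topological groupoids are isomorphic.
\end{thm}
\begin{proof}
  A $\{0,1\}$-valued formula defines a clopen set of types, so it is a classical formula in finitely many coordinates.
  If such a formula defines an equivalence relation $\cE$ on $D_\Phi$, then $D_\Phi/\cE = D_{\Phi,n}/\cE$ for large $n$, which is a classical imaginary sort.
  By Corollary~\ref{cor:Unique}, every classical imaginary sort has this form.

  The relation $\cE$ cuts out a sub-groupoid $\bH_\cE \in \cH$, and \eqref{eq:Fibre} identifies $e\bG/\bH_\cE$ with $C_a/\cE$.
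  By density, this is $D_\Phi(M)/\cE$.
  Every $\bH \in \cH$ arises in this way.
  Indeed, apply Corollary~\ref{cor:Formulas} to the characteristic function of $\{(g,h) : g^{-1}h \in \bH\}$.
  The resulting formula is $\{0,1\}$-valued and defines an equivalence relation on $C_a$, hence on $D_\Phi$.
  By the same corollary, the sets $X$ allowed for $\bH_{\cE_0},\ldots,\bH_{\cE_{k-1}}$ correspond exactly to the classical formulas on $D_\Phi^k$ that are $\cE_i$-invariant in the $i$th variable.
  These are the definable relations on $\prod D_\Phi/\cE_i$.

  Isomorphic groupoids thus yield a common expansion of the two theories by classical imaginary sorts.
  The converse follows from Proposition~\ref{prp:Groupoid}.
\end{proof}

Now let $T$ be $\aleph_0$-categorical, classical or continuous.
Let $M$ be its separable model, let $a$ be a dense sequence in $M$, and let $A$ be the set of realisations of $\tp(a)$.
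We use three standard consequences of the Ryll-Nardzewski theorem (see \cite[Section~12]{BBHU} and \cite{BT1}).
First, $A$ is a definable set.
Second, the $\Aut(M)$-orbit of $a$ is dense in $A(M)$.
Third, for every sort $E$ and $\varepsilon > 0$, some finite union of orbits is $\varepsilon$-dense in $E(M)$.

\begin{prp}
  The sort $A \times 2^\bN$ is a universal Skolem sort, and $\bG(T) \cong 2^\bN \times \Aut(M) \times 2^\bN$, with the product $(p,g,q)(q,h,r) = (p,gh,r)$.
\end{prp}
\begin{proof}
  Let $E$ be a sort.
  Each $b \in E(M)$ lies in $\dcl(a)$, so $\tp(a,b)$ defines the graph of a definable map $\sigma_b\colon A \to E$.
  A locally constant $v\colon 2^\bN \to E(M)$ therefore gives a definable map $\sigma_v(x,p) = \sigma_{v(p)}(x)$ from $A \times 2^\bN$ to $E$.

  Let $R$ be a total open relation.
  For each $p \in 2^\bN$, some $b \in E(M)$ satisfies $R(a,p,b)$, and the same $b$ works in a neighbourhood of $p$.
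  By compactness there is a locally constant $v$ with $R\bigl(a,p,v(p)\bigr)$ for all $p$.
  Then $R$ contains the graph of $\sigma_v$.

  Given $\varepsilon > 0$, the second and third facts above yield finitely many pairs $(a,b_i)$ whose orbits have $\varepsilon$-dense union in $A(M) \times E(M)$.
  Let $v$ be locally constant and take every value $b_i$ on every $\varepsilon$-ball of $2^\bN$.
  The graph of $\sigma_v$ is then $\varepsilon$-dense in $M$, hence $2\varepsilon$-dense in the monster model.

  Finally, the members of $A$ that are interdefinable with $a$ are the sequences $ga$ for $g \in \Aut(M)$.
  So $(p,g,q) \mapsto \tp\bigl((a,p),(ga,q)\bigr)$ is a continuous isomorphism of groupoids.
  Its inverse is continuous, because the functions $g \mapsto d(a_i,ga_j)$ generate the topology of $\Aut(M)$.
\end{proof}

\section{Further questions}
\label{sec:Questions}

\subsection*{Theories without a Skolem sort}

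Some continuous theories have no universal Skolem sort \cite[Section~4]{B1}.
They are covered by the universal star sorts of \cite{B2}, to which Theorem~\ref{thm:Selection} does not apply as it stands.

\begin{qst}
  Do universal star sorts satisfy a selection principle from which the main theorem of \cite{B2} follows in the same way?
\end{qst}

\subsection*{The group of bisections}

With the topology of uniform convergence, $\Gamma$ is a topological group, and by Corollary~\ref{cor:Unique} it depends only on the bi-interpretation class of $T$.
Definition~\ref{dfn:Reconstruction} uses it together with the base and a norm.

\begin{qst}
  Does the topological group $\Gamma$ alone determine $T$ up to bi-interpretation?
\end{qst}

\end{document}
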